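# A short direct proof of global solvability of mKdV in classes of unbounded functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kappeler, Perry, Shubin and Topalov proved that the defocusing modified Korteweg–de Vries equation has unique global solutions in three scales of smooth functions that may grow at infinity more slowly than $|x|^{1/2}$. Their proof transfers the theory of unbounded solutions of KdV through an inverse of the Miura map. We prove all three results, including the endpoint, without that theory. We cut off the initial data and bound the resulting Schwartz solutions uniformly, using the classical conserved quantities with their linearizations at an explicit approximate solution subtracted.

## 1. Introduction

All functions are real valued. Write $\partial=\partial_x$ and $\langle x\rangle=(1+x^2)^{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$. We study the mKdV equation $r_t-6r^2r_x+r_{xxx}=0$ in the form
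$$
r_t=X(r),\qquad r|_{t=0}=r_0,\qquad\text{where } X(v)=(2v^3-v_{xx})_x. \tag{1}
$$

Following [10], consider these classes of smooth functions $v(t,x)$. All estimates are uniform on compact time intervals.

- $v\in\mathcal O_\beta$ if $|\partial_t^i\partial^jv|\le C_{ij}\langle x\rangle^{\beta-j}$ for all $i,j\ge0$.
- $v\in o_\beta$ if $\partial_t^i\partial^jv=o(|x|^{\beta-j})$ as $|x|\to\infty$, for all $i,j\ge0$.
- $v\in\mathcal S_\beta$ if there are exponents $\beta=\beta_0>\beta_1>\cdots\to-\infty$ and smooth functions $a_n^\pm(t)$ such that, for every $N$, the difference $v-\sum_{n\le N}a_n^\pm(t)|x|^{\beta_n}$ satisfies the $\mathcal O_{\beta_{N+1}}$ estimates on $\pm x\ge1$.

We use the same notation for functions of $x$ alone. Note that $\mathcal O_\alpha\mathcal O_\beta\subset\mathcal O_{\alpha+\beta}$ and $\partial\mathcal O_\beta\subset\mathcal O_{\beta-1}$, and that $\partial_t$ and $\int_0^t$ preserve $\mathcal O_\beta$.

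**Theorem 1.** *Let $\mathcal C$ be one of the classes*
$$
\mathcal S_\beta\ \ (\beta<\tfrac12),\qquad \mathcal O_\beta\ \ (\beta<\tfrac12),\qquad o_\beta\ \ (\beta\le\tfrac12).
$$
*For every $r_0\in\mathcal C$, problem (1) has exactly one solution $r\in\mathcal C$ on $\mathbb R\times\mathbb R$. If $\mathcal C=\mathcal S_\beta$, the leading coefficients $a_0^\pm(t)$ of $r$ are constant and equal to those of $r_0$.*

### Previous work

Theorem 1 is due to Kappeler, Perry, Shubin and Topalov [10, Theorems 1.1–1.3]. Theirs is the only proof I know of. It has four parts:

1. The existence theorems of Bondareva and Shubin for growing solutions of KdV [1, 2, 4], which build on Menikoff's finite-difference method [13].
2. Their uniqueness theorem for KdV [3], proved by Holmgren's principle.
3. An inversion of the Miura map along the flow, by transporting a positive solution of a Schrödinger equation.
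4. An asymptotic analysis of that transport equation, with enlarged sets of exponents, logarithmic terms, summation of formal series, and estimates for all derivatives of the characteristic flow.

Gonzalez [9] later treated mKdV directly by finite differences. He obtained solutions in $\mathcal S_\beta$, $\beta\le\frac12$, but only locally in time. He writes out the focusing case and notes that the defocusing case is the same. The recent KdV flows of Kong, Kotani and Zhang [12] apply to a class of data bounded from above, whereas $r_0'+r_0^2$ is unbounded above for the growing data considered here.

### What is new

The contribution is a direct global proof that uses none of parts 1–4. Its only inputs are the three classical facts in Section 2, none of which concerns growing solutions. One a priori estimate, Proposition 5, handles all orders of regularity and decay, in all three scales. The asymptotic expansion then follows from Picard iteration.

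The proof also gives two additions to Theorem 1:

- Uniqueness holds among all smooth solutions with $r=O(\langle x\rangle^{1/2})$ and $r_x=O(\langle x\rangle^{-1/2})$. The most general uniqueness result in [10, Section 4] requires $r=o(|x|^{1/2})$ and bounds on all higher $x$-derivatives.
- The solution is the limit in $C^\infty(\mathbb R^2)$ of the Schwartz solutions with truncated data.

The separate results of [10] on spectral invariance are not discussed here.

Several ideas are borrowed. Comparison with an asymptotic solution goes back to [1, 2, 13]. The weighted identity (5) is a version of Kato's [11]. Subtracting the linearization of a conserved quantity is the relative entropy method of Dafermos [7] and DiPerna [8]. Higher-order relative energies have been used for periodic KdV waves by Bukieda and de Rijk [5].

## 2. Classical facts

**(A) Schwartz solutions** (Kato [11]; see also [6] for the global Sobolev theory). For Schwartz initial data, (1) has a global solution that is a smooth function of $t$ with values in the Schwartz space. We take no quantitative bound from this result.

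**(B) Conservation laws** (Miura, Gardner and Kruskal [14]). For every $k\ge1$, Schwartz solutions conserve a functional
$$
H_k(v)=\int\big((\partial^kv)^2+Q_k(v)\big)\,dx,
$$
where $Q_k(v)$ is a linear combination of monomials
$$
\partial^{j_1}v\cdots\partial^{j_d}v,\qquad d\ge3,\quad j_i\le k,\quad d+j_1+\dots+j_d=2k+2. \tag{2}
$$
In particular $H_1(v)=\int(v_x^2+v^4)$. The appendix recalls the short derivation.

**(C) The Gagliardo–Nirenberg inequality** [15]. Let $I$ be an interval of length one, $k\ge1$, $0\le j\le k$ and $2\le s<\infty$. Put $B_I=\int_I\big(u^2+(\partial^ku)^2\big)$. Then
$$
\|\partial^ju\|_{L^{p_j}(I)}\le C\,B_I^{\,j/(2k)}\,\|u\|_{L^s(I)}^{1-j/k},
\qquad \frac1{p_j}=\frac j{2k}+\frac1s\Big(1-\frac jk\Big).
$$

We use (C) only through the following consequence.

**Lemma 2.** *Let $m\ge2$, $0\le j_1,\dots,j_m\le k$, and $J=\sum j_i<2k$. For all $M,\eta>0$ there is $C$ such that every Schwartz function with $|u|\le M$ satisfies*
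$$
\int\langle x\rangle^{k-J/2}\prod_{i=1}^m|\partial^{j_i}u|\ \le\ \eta\|\partial^ku\|^2+C\int\langle x\rangle^ku^2. \tag{3}
$$

*Proof.* Put $\theta=J/(2k)<1$ and $s=(m-2\theta)/(1-\theta)\ge2$. Then $\sum_i1/p_{j_i}=1$. Hölder's inequality and (C) give
$$
\int_I\prod_i|\partial^{j_i}u|\le CB_I^\theta\Big(\int_I|u|^s\Big)^{1-\theta}.
$$
Now $|u|^s\le M^{s-2}u^2$ and $k-J/2=k(1-\theta)$. Also, the values of $\langle x\rangle$ on $I$ are comparable, uniformly in $I$. So the contribution of $I$ to the left side of (3) is at most
$$
CB_I^\theta\Big(\int_I\langle x\rangle^ku^2\Big)^{1-\theta}\le\eta B_I+C'\int_I\langle x\rangle^ku^2,
$$
by Young's inequality. Sum over $I=[n,n+1]$, $n\in\mathbb Z$. ∎

## 3. Two identities, and uniqueness

Let $r$ be a smooth solution of mKdV and let $f$ be any smooth function. Define the *error* of $f$ by $g=f_t-X(f)$. Then $u=r-f$ satisfies
$$
u_t+u_{xxx}=(6f^2u+6fu^2+2u^3)_x-g. \tag{4}
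$$

### The weighted identity

Multiply (4) by $2\phi(x)u$ and integrate by parts. When there are no boundary terms, this gives
$$
\frac d{dt}\int\phi u^2=\int\Big[\phi'''u^2-\phi'\big(3u_x^2+6f^2u^2+8fu^3+3u^4\big)+\phi\big(12ff_xu^2+4f_xu^3-2gu\big)\Big]. \tag{5}
$$
Suppose that $\langle x\rangle|\phi'|+|\phi'''|\le C\phi$ and
$$
|f|\le C\langle x\rangle^{1/2},\qquad |f_x|\le C\langle x\rangle^{-1/2}. \tag{6}
$$
Since $2\langle x\rangle^{-1/2}|u|^3\le u^2+\langle x\rangle^{-1}u^4$, we obtain
$$
\Big|\frac d{dt}\int\phi u^2\Big|\le C\int\Big[|\phi'|u_x^2+\phi\big(u^2+\langle x\rangle^{-1}u^4+g^2\big)\Big]. \tag{7}
$$

This already implies all the uniqueness statements in Theorem 1.

**Proposition 3.** *Two smooth solutions of (1) on $[-T,T]\times\mathbb R$ that have the same initial data and satisfy the bounds (6) are equal.*

*Proof.* Call them $r$ and $f$. Then $g=0$, $u^2\le C\langle x\rangle$ and $u_x^2\le C\langle x\rangle^{-1}$. Take $\phi=(1+x^2/\lambda^2)^{-2}$ with $\lambda\ge1$. We have
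$$
|\phi'|=\frac{4|x|\,\phi}{\lambda^2+x^2},
$$
and $\langle x\rangle|\phi'|+|\phi'''|\le C\phi$ uniformly in $\lambda$.

The time-integrated form of (5) holds for this weight. Indeed, it holds for $\phi(x)\chi(x/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. For fixed $\lambda$, all integrands are $O(\langle x\rangle^{-3})$ uniformly in $n$, so we may let $n\to\infty$.

Since $\int|\phi'|u_x^2\le C\int(\lambda^2+x^2)^{-1}dx=C\pi/\lambda$, inequality (7) becomes
$$
\Big|\frac d{dt}\int\phi u^2\Big|\le \frac C\lambda+C\int\phi u^2 .
$$
Gronwall's inequality gives $\int\phi u^2\le C/\lambda$. Letting $\lambda\to\infty$ gives $u=0$. ∎

### The relative conservation laws

Let $G_k$ be the variational derivative of $H_k$, so that $H_k'(v)w=\int G_k(v)w$. It is a polynomial of degree at most $2k+1$ in $v$ and its derivatives. Primes on $H_k$, $G_k$ and $X$ denote linearization.

**Lemma 4.** *Suppose that $r$ and $f$ are smooth in $t$ with values in the Schwartz space, and put*
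$$
E_k=H_k(r)-H_k(f)-\int G_k(f)\,u.
$$
*Then*
$$
\dot E_k=\int(6fu^2+2u^3)\,\partial\big(G_k(f)\big)-\int u\,G_k'(f)g. \tag{8}
$$

The point is that no derivative of $u$ appears on the right, however large $k$ is.

*Proof.* Drop the index $k$. Since $H(r)$ is constant and $f_t+u_t=X(r)$,
$$
\dot E=-\int G(f)X(r)-\int u\,G'(f)\big(X(f)+g\big).
$$
By (A) and (B), $\int G(v)X(v)=0$ for every Schwartz function $v$. Differentiate this identity at $v=f$ in the direction $u$. Since $G'(f)$ is the Hessian of $H$, it is symmetric, and we get
$$
\int u\,G'(f)X(f)=-\int G(f)\,X'(f)u.
$$
Using also $\int G(f)X(f)=0$, we find
$$
\dot E=-\int G(f)\big[X(f+u)-X(f)-X'(f)u\big]-\int u\,G'(f)g.
$$
The bracket equals $(6fu^2+2u^3)_x$. Integrate by parts. ∎

## 4. The a priori estimate

Let $r_0\in\mathcal O_\beta$ with $\beta\le\frac12$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\ge1$, let $r^R$ be the Schwartz solution with initial data
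$$
r_0^R(x)=\chi(x/R)\,r_0(x).
$$

**Convention.** We work on an arbitrary fixed time interval $[-T,T]$. *All constants are independent of $R$.* In particular, for a function depending on $R$, membership in $\mathcal O_\gamma$ means that the defining estimates hold uniformly in $R$. Thus $\chi(x/R)\in\mathcal O_0$ and $r_0^R\in\mathcal O_\beta$.

An *approximate solution of order $N$* is a family $f=f^R\in\mathcal O_{1/2}$, supported in $|x|\le2R$, such that
$$
g=f_t-X(f)\in\mathcal O_{-N},\qquad f|_{t=0}-r_0^R\in\mathcal O_{-N}.
$$

**Proposition 5.** *Let $k\ge1$ and let $f$ be an approximate solution of order $k+1$. Then $u=r^R-f$ satisfies*
$$
|\partial^ju(t,x)|\le C\langle x\rangle^{(j+1-k)/2}\qquad(0\le j<k,\ |t|\le T). \tag{9}
$$

*Proof.* Let $E_k$ be as in Lemma 4, with $r=r^R$, and put
$$
W_k=\int\langle x\rangle^ku^2,\qquad D_k=\int\langle x\rangle^{k-1}(u_x^2+u^4).
$$

*Step 1: time derivatives.* Since $f\in\mathcal O_{1/2}$ and $G_k$ has degree at most $2k+1$, we have $\partial(G_k(f))\in\mathcal O_{k-1/2}$. Since $g\in\mathcal O_{-k-1}$, we also have $G_k'(f)g\in\mathcal O_{-1}$. So (8) gives
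$$
|\dot E_k|\le C\int\big(\langle x\rangle^ku^2+\langle x\rangle^{k-1/2}|u|^3+\langle x\rangle^{-1}|u|\big).
$$
Estimate the cubic term as before, and add (7) with $\phi=\langle x\rangle^k$. The result is
$$
|\dot E_k|+|\dot W_k|\le C(1+W_k+D_k). \tag{10}
$$

*Step 2: the form of $E_k$.* By definition, $E_k$ consists of the terms of $H_k(f+u)$ that are at least quadratic in $u$. Hence $E_k-\|\partial^ku\|^2$ is a finite sum of terms
$$
\int c\,\partial^{j_1}u\cdots\partial^{j_m}u,\qquad m\ge2,\quad j_i\le k.
$$
Consider a term arising from a monomial (2) of degree $d$. Then $J=j_1+\dots+j_m\le2k+2-d<2k$. The coefficient $c$ is a constant times a product of $d-m$ factors $\partial^lf$, so
$$
|c|\le C\langle x\rangle^{(d-2)/2}\le C\langle x\rangle^{k-J/2}.
$$
Thus each term is bounded by a constant times the left side of (3). In particular, $u|_{t=0}\in\mathcal O_{-k-1}$ implies $|E_k(0)|+W_k(0)\le C$.

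*Step 3: the case $k=1$.* Since $6f^2+4fu+u^2=6(f+u/3)^2+u^2/3$,
$$
E_1=\int\big(u_x^2+6f^2u^2+4fu^3+u^4\big)\ge\tfrac13D_1.
$$
By (10), Gronwall's inequality applies to $1+E_1+W_1$ and gives $\|u\|+\|u_x\|\le C$. Hence $|u|\le M$ with $M$ independent of $R$. This is (9) for $k=1$.

*Step 4: the case $k\ge2$.* The family $f$ is also an approximate solution of order $2$, so $|u|\le M$ by Step 3. Step 2 and Lemma 2, with $\eta$ small, give
$$
E_k\ge\tfrac12\|\partial^ku\|^2-CW_k.
$$
Lemma 2 with $m=2$ and $j_1=j_2=1$, together with $u^4\le M^2u^2$, gives
$$
D_k\le\|\partial^ku\|^2+CW_k.
$$
Therefore, for a large constant $A$, the quantity $Y=1+E_k+AW_k$ satisfies
$$
1+\|\partial^ku\|^2+W_k+D_k\le CY.
$$
By (10), $|\dot Y|\le CY$. Gronwall's inequality gives $\|\partial^ku\|^2+W_k\le C$.

Lemma 2 with $m=2$ and $j_1=j_2=j<k$ now shows that
$$
\int\langle x\rangle^{k-j}(\partial^ju)^2\le C\qquad(0\le j\le k).
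$$
Finally, apply the inequality $\sup_Iv^2\le2\int_I(v^2+v_x^2)$ to $v=\partial^ju$ on unit intervals $I$. This gives (9). ∎

**Corollary 6.** *Suppose that for every $T$ and $N$ there is an approximate solution of order $N$ that lies in $\mathcal O_\beta$. Then, as $R\to\infty$, $r^R$ converges in $C^\infty(\mathbb R^2)$ to a solution $r\in\mathcal O_\beta$ of (1).*

*Proof.* Given $j$, choose $k>j$ with $(j+1-k)/2\le\beta-j$. Writing $r^R=f+u$ as in Proposition 5, we get $|\partial^jr^R|\le C\langle x\rangle^{\beta-j}$ for $|t|\le T$. The same bound for $\partial_t^i\partial^jr^R$ follows from the equation by induction on $i$, because $3\beta-1\le\beta$.

By the Arzelà–Ascoli theorem, every sequence $R\to\infty$ has a subsequence along which $r^R$ converges locally uniformly with all derivatives. The limit lies in $\mathcal O_\beta$ and solves (1). By Proposition 3 it does not depend on the subsequence. ∎

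## 5. Proof of Theorem 1 for $\beta<1/2$

Let $r_0\in\mathcal O_\beta$ and put $\varepsilon=\min(1-2\beta,3)>0$. From
$$
X(v)-X(w)=\big(2(v^2+vw+w^2)(v-w)\big)_x-(v-w)_{xxx}
$$
we see that
$$
v,w\in\mathcal O_\beta,\quad v-w\in\mathcal O_\gamma\quad\Longrightarrow\quad X(v)-X(w)\in\mathcal O_{\gamma-\varepsilon}. \tag{11}
$$

**The class $\mathcal O_\beta$.** Define the Picard iterates
$$
f_0=0,\qquad f_{n+1}=r_0^R+\int_0^tX(f_n)\,d\tau.
$$
They are supported in $|x|\le2R$. By (11) and induction, $f_n\in\mathcal O_\beta$ and $f_{n+1}-f_n\in\mathcal O_{\beta-n\varepsilon}$. For $n\ge1$ we have $f_n|_{t=0}=r_0^R$ and
$$
\partial_tf_n-X(f_n)=\partial_t(f_n-f_{n+1})\in\mathcal O_{\beta-n\varepsilon}.
$$
So the $f_n$ are approximate solutions of arbitrarily high order. Corollary 6 gives a global solution $r\in\mathcal O_\beta$.

**The class $o_\beta$.** By (11) with $w=0$,
$$
r-r_0=\int_0^tX(r)\,d\tau\in\mathcal O_{\beta-\varepsilon}\subset o_\beta. \tag{12}
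$$
Hence $r_0\in o_\beta$ implies $r\in o_\beta$.

**The class $\mathcal S_\beta$.** Say that a smooth function $v$ *has an expansion modulo $\mathcal O_\gamma$* if, on each half-line $\pm x\ge1$, it is a finite sum $\sum_{\alpha\le\beta}c_\alpha^\pm(t)|x|^\alpha$ with smooth coefficients, plus a function satisfying the $\mathcal O_\gamma$ estimates. The terms with $\alpha>\gamma$ are uniquely determined by $v$, so expansions for different $\gamma$ are consistent. Since zero coefficients are allowed, $v\in\mathcal S_\beta$ exactly when $v$ has an expansion modulo every $\mathcal O_\gamma$.

Let $r_0\in\mathcal S_\beta$, and let $p_n$ be the Picard iterates with $r_0$ in place of $r_0^R$. The map $X$ sends finite sums of the above form to sums of the same form. So (11), applied on each half-line, shows inductively that $p_n\in\mathcal S_\beta$. Moreover
$$
r-p_{n+1}=\int_0^t\big(X(r)-X(p_n)\big)\,d\tau,
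$$
so (11) gives $r-p_n\in\mathcal O_{\beta-n\varepsilon}$ for all $n$. Thus $r$ has an expansion modulo every $\mathcal O_\gamma$, that is, $r\in\mathcal S_\beta$. By (12), its coefficients of $|x|^\beta$ are those of $r_0$. ∎

## 6. Proof of Theorem 1 for the endpoint class $o_{1/2}$

Let $r_0\in o_{1/2}$. Picard iteration no longer gains a power of $x$. We start instead from the equation $F_t=6F^2F_x$, whose characteristics are straight lines.

**The first approximation.** Fix $T$ and put $h=(1-\chi(x/L))\,r_0^R$ with $L\ge1$. Then $h=0$ for $|x|\le L$. Elsewhere
$$
|(h^2)'|\le 2|r_0r_0'|+Cr_0^2/|x|,
$$
with $C$ independent of $L$ and $R$. The right side tends to zero at infinity. So we can fix $L$ such that $6T|(h^2)'|\le\frac12$ for all $R$. Note that $h\in\mathcal O_{1/2}$, and that $h-r_0^R\in\mathcal O_{-N}$ for every $N$.

Introduce a new coordinate $y$ by
$$
x=y-6t\,h(y)^2,\qquad K=\frac{\partial x}{\partial y}\in\big[\tfrac12,\tfrac32\big].
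$$
For each $|t|\le T$ this is a diffeomorphism of $\mathbb R$. It satisfies $\frac12|y|\le|x|\le\frac32|y|$, and $x=y$ for $|y|\ge2R$. Derivatives transform by
$$
\partial_x=K^{-1}\partial_y,\qquad \partial_t|_x=\partial_t|_y+6h(y)^2\,\partial_x. \tag{13}
$$

The classes $\mathcal O_\gamma$ are the same in both coordinate systems. Indeed, in the variables $(t,y)$ we have $K^{\pm1}\in\mathcal O_0$ and $h(y)^2\in\mathcal O_1$. So (13) shows that a function of class $\mathcal O_\gamma$ in $(t,y)$ is of class $\mathcal O_\gamma$ in $(t,x)$. This applies in particular to $K$ and $h(y)^2$. Solving (13) for $\partial_y$ and $\partial_t|_y$ then gives the converse.

Put $F(t,x)=h(y)$. Then $F\in\mathcal O_{1/2}$, and $F_t=6F^2F_x$ by (13). The error of $F$ is therefore $F_{xxx}\in\mathcal O_{-5/2}$, so $F$ is an approximate solution of order $2$.

**Higher orders.** Suppose that $f$ is supported in $|x|\le2R$ and satisfies
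$$
f|_{t=0}=h,\qquad f-F\in\mathcal O_{-5/2},\qquad g=f_t-X(f)\in\mathcal O_\gamma
$$
for some $\gamma\le-\frac52$. This holds for $f=F$. Define
$$
v=-K^{-1}\int_0^tKg\,d\tau,
$$
where the integral is taken at fixed $y$. Then $v\in\mathcal O_\gamma$, and $v$ vanishes for $t=0$ and for $|x|\ge2R$. Since $\partial_t|_yK=-6K(F^2)_x$, we have
$$
v_t-(6F^2v)_x=K^{-1}\,\partial_t|_y(Kv)=-g.
$$
Consequently the error of $f+v$ is
$$
v_{xxx}-\Big(\big[6(f^2-F^2)+6fv+2v^2\big]v\Big)_x.
$$
The square bracket lies in $\mathcal O_{-2}$, so this error lies in $\mathcal O_{\gamma-3}$. Repeating the step gives approximate solutions of every order. By Corollary 6, (1) has a global solution $r\in\mathcal O_{1/2}$.

**The solution lies in $o_{1/2}$.** Proposition 5 with $k=1$ and $f=F$ gives $|r^R-F|\le C$. Letting $R\to\infty$, we obtain
$$
|r(t,x)|\le C+\sup_{|y|\le2|x|}|r_0(y)|=o(|x|^{1/2}),
$$
uniformly for $|t|\le T$.

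For $v\in\mathcal O_\gamma$, $|x|\ge1$ and $0<\delta<\frac12$, Taylor's formula gives
$$
|v_x(t,x)|\le\frac2{\delta|x|}\sup_{|z-x|\le\delta|x|}|v(t,z)|+C\delta|x|^{\gamma-1},
$$
with $C$ independent of $\delta$. So $v=o(|x|^\gamma)$ implies $v_x=o(|x|^{\gamma-1})$. By induction, $\partial^jr=o(|x|^{1/2-j})$ for all $j$, uniformly for $|t|\le T$. The same estimate for $\partial_t^i\partial^jr$ follows from the equation by induction on $i$. Hence $r\in o_{1/2}$, and Theorem 1 is proved. ∎

## Appendix. The conserved quantities

We recall the argument of [14], to confirm the exact form of (B). Let $r$ be a Schwartz solution of mKdV. Then $q=r_x+r^2$ solves KdV. Define a formal power series $w=\sum_{n\ge0}z^nw_n$ by $w+zw_x+z^2w^2=q$, that is,
$$
w_0=r_x+r^2,\qquad w_n=-\partial w_{n-1}-\sum_{a+b=n-2}w_aw_b.
$$
Gardner's identity reads
$$
0=q_t-6qq_x+q_{xxx}=(1+z\partial+2z^2w)\big(w_t-6(w+z^2w^2)w_x+w_{xxx}\big).
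$$
The first factor is invertible on formal series, so the second vanishes. Multiplying it by $w$ and integrating shows that every coefficient of $\int w^2$ is conserved.

Give $\partial^jr$ weight $j+1$. Then $w_n$ is a homogeneous differential polynomial of weight $n+2$, with linear part $(-1)^n\partial^{n+1}r$. So the coefficient of $z^{2k-2}$ in $w^2$ has weight $2k+2$, and the quadratic part of its integral is
$$
\sum_{a+b=2k-2}\int\partial^{a+1}r\,\partial^{b+1}r=(-1)^{k-1}\|\partial^kr\|^2.
$$
Define $H_k$ as $(-1)^{k-1}$ times the integral of this coefficient. Every monomial of degree $d\ge3$ carries $2k+2-d<2k$ derivatives in total. Integration by parts therefore leaves at most $k$ derivatives on each factor, which is (2).

## References

1. I. N. Bondareva, *The Korteweg–de Vries equation in classes of increasing functions with prescribed asymptotics as $|x|\to\infty$*, Math. USSR-Sb. **50** (1985), 125–135.
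2. I. N. Bondareva, M. A. Shubin, *Increasing asymptotic solutions of the Korteweg–de Vries equation and its higher analogues*, Soviet Math. Dokl. **26** (1982), 716–719.
3. I. N. Bondareva, M. A. Shubin, *Uniqueness of the solution of the Cauchy problem for the Korteweg–de Vries equation in classes of increasing functions*, Moscow Univ. Math. Bull. **40** (1985), no. 3, 53–57.
4. I. N. Bondareva, M. A. Shubin, *Equations of Korteweg–de Vries type in classes of increasing functions*, J. Soviet Math. **51** (1990), 2323–2332.
5. E. Bukieda, B. de Rijk, *Nonlinear stability of periodic waves in the Korteweg–de Vries equation under localized perturbations*, arXiv:2607.08401.
6. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. **16** (2003), 705–749.
7. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. **70** (1979), 167–179.
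8. R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. **28** (1979), 137–188.
9. J. B. Gonzalez, *Unbounded solutions of the modified Korteweg–de Vries equation*, arXiv:0908.2501.
10. T. Kappeler, P. Perry, M. Shubin, P. Topalov, *Solutions of mKdV in classes of functions unbounded at infinity*, J. Geom. Anal. **18** (2008), 443–477; arXiv:math/0601237.
11. T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, in *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. **8**, Academic Press, 1983, 93–128.
12. X. Kong, S. Kotani, S. Zhang, *Global flows for the KdV hierarchy with initial conditions having no restriction on Schrödinger spectra*, arXiv:2611.29422.
13. A. Menikoff, *The existence of unbounded solutions of the Korteweg–de Vries equation*, Comm. Pure Appl. Math. **25** (1972), 407–432.
14. R. M. Miura, C. S. Gardner, M. D. Kruskal, *Korteweg–de Vries equation and generalizations. II. Existence of conservation laws and constants of motion*, J. Math. Phys. **9** (1968), 1204–1209.
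15. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) **13** (1959), 115–162.
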